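\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\deq}{:=}
\newcommand{\HH}{\mathcal{H}}

\title{The $K_4$-free process via switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Wolfovitz and to Warnke, that the
$K_4$-free process on $n$ vertices a.a.s.\ ends with
$O(n^{8/5}(\ln n)^{1/5})$ edges. Like the earlier proofs, ours starts from the
estimates behind the matching lower bound, and shows that every set of
$Cn^{3/5}(\ln n)^{1/5}$ vertices receives a triangle. Unlike them, it does not
follow the formation of these triangles. Instead, we insert triangles into a
given run of the process and compare the probabilities of the two runs. The
accompanying bounds on the maximum degree and on an Erd\H{o}s--Rogers function
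follow as well.
\end{abstract}

\section{Introduction}

Order the edges of the complete graph on $[n] \deq \{1,\ldots,n\}$ uniformly at
random, go through them in that order, and keep each edge that forms no $K_4$
with the edges kept before it. This is the $K_4$-free process, and we write
$M(n)$ for the graph of kept edges. We always take $n$ to be large, and a.a.s.\
means with probability tending to $1$ as $n\to\infty$. This paper gives a new
proof of the following result.

\begin{theorem}[Wolfovitz~\cite{Wo}, Warnke~\cite{Wa}] \label{thm:main}
A.a.s., $M(n)$ has $O(n^{8/5}(\ln n)^{1/5})$ edges.
\end{theorem}

Bollob\'as and Riordan~\cite{BR} found the exponent $8/5$, with a factor $\ln n$
in the upper bound, and Osthus and Taraz~\cite{OT} reduced that factor to
$(\ln n)^{1/2}$. Bohman~\cite{Bo} proved a lower bound of order
$n^{8/5}(\ln n)^{1/5}$ by analysing an initial segment of the process. Bohman
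and Keevash~\cite{BK} extended his analysis to the $H$-free process for every
strictly $2$-balanced $H$. We know of three proofs of Theorem~\ref{thm:main},
all of which build on this analysis. Wolfovitz~\cite{Wo} adds a branching
process argument, and Warnke~\cite{Wa} a variant of the differential equation
method. A recent preprint of He~\cite{He}, which treats all strictly
$2$-balanced $H$, adds drift and variance estimates for extension counts.

Let $f_{3,4}(n)$ be the largest integer $t$ such that every $K_4$-free graph on
$n$ vertices has $t$ vertices that span no triangle. Our proof also recovers the
following by-product of~\cite{Wo,Wa}, which has since been improved by other
constructions (see, for example,~\cite{Wo2}).

\begin{theorem} \label{thm:ramsey}
$f_{3,4}(n)=O(n^{3/5}(\ln n)^{1/5})$.
\end{theorem}

Let $M_i$ be the graph formed by the first $i$ kept edges, or $M(n)$ if there
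are fewer than $i$ of them. Put
\[
m \deq \lfloor \mu n^{8/5}(\ln n)^{1/5}\rfloor
\qquad\text{and}\qquad
s \deq \lceil C n^{3/5}(\ln n)^{1/5}\rceil ,
\]
where $\mu>0$ is the constant of Theorem~\ref{thm:BK} below and $C$ is a
constant that is large in terms of $\mu$. As in~\cite{Wo,Wa}, both theorems are
deduced from a third.

\begin{theorem} \label{thm:main2}
A.a.s., $M_m$ has no triangle-free set of $s$ vertices.
\end{theorem}

Theorem~\ref{thm:ramsey} follows at once. Moreover, the neighbourhood of a
vertex in $M(n)$ spans no triangle. So a.a.s.\ $M(n)$ has maximum degree less
than $s$, which gives Theorem~\ref{thm:main}.

The earlier proofs track, in every set $S$ of $s$ vertices, the numbers of
partly built triangles. The count of triangles that lack just one edge is the
main obstacle. It has size about $n$, one step can rule out about $n^{2/5}$
pairs, and the union bound over $S$ requires a failure probability of
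$n^{-\Omega(s)}$. These numbers leave no room, so deletion lemmas and a fine
analysis of single steps are needed. We never track a triangle that has received
an edge.

The idea is as follows. Call a pair open if it can still be added, and let $Q_i$
be the number of open pairs after $i$ steps. Take a run of $m$ steps that leaves
$S$ triangle-free, and a pair $f$ that is open at its end. Inserting $f$ after
step $j$ gives another possible run. The extra step multiplies the probability
by $1/Q_j$. But $f$ also rules out some pairs, which makes each later step
slightly more likely, and these gains multiply to about $Q_j/Q_m$. The net
factor is thus about $1/Q_m$, for every $j$. Now $S$ contains order
$(Q_m/Q_0)^3s^3$ triangles of open pairs. When we sum over all ways of inserting
one of them, $Q_m$ cancels, and we gain a factor $\lambda$ of order
$(sm/Q_0)^3$, that is, of order $C^2s\ln n$. Inserting $k$ triangles gains about
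$\lambda^k/k!$. They are the only triangles in $S$, so the old run can be
recovered from the new one. Since the new runs have total probability at most
$1$, the old ones have total probability $e^{-\Omega(\lambda)}$.

This is an instance of the switching method, familiar from random regular
graphs~\cite{MW}, applied to runs of the process. Probabilities of runs of a
random greedy process have been compared before, for example by Kwan~\cite{Kw}.
Lemma~\ref{lem:open} is in the spirit of the estimates for open pairs in a fixed
set in~\cite{Bo,BK}. The density estimate in Section~\ref{sec:final} is a case
of~\cite[Lemma~4.2]{BK} up to constants, and vertices with many neighbours in
$S$ also receive separate treatment in~\cite{Wo,Wa,He}. The only result that we
use without proof is Theorem~\ref{thm:BK}. It is the input from~\cite{BK} that
is also used in~\cite{Wa}, and it makes no statement about sets of $s$ vertices.

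Section~\ref{sec:tools} collects the tools and Section~\ref{sec:main} states the
main lemma. Section~\ref{sec:insert} computes the effect of an insertion, and
Section~\ref{sec:support} shows that there are many triangles to insert.
Section~\ref{sec:proof} combines these facts to prove the main lemma, from which
Section~\ref{sec:final} derives Theorem~\ref{thm:main2}.

\section{Probabilistic tools} \label{sec:tools}

We identify a graph on $[n]$ with its set of edges. The codegree of two vertices
is the number of their common neighbours. For a $K_4$-free graph $G$, let $O(G)$
be the set of \emph{open} pairs, namely the pairs $f\notin G$ for which
$G\cup\{f\}$ is $K_4$-free. This set shrinks as $G$ grows. Put
\[
O_i\deq O(M_i),\qquad Q_i\deq|O_i|,\qquad
C_i(f)\deq O_i\setminus O(M_i\cup\{f\})\quad\text{for } f\in O_i .
\]
Note that $f\in C_i(f)$, and that $g\in C_i(f)$ if and only if $f\in C_i(g)$.

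A rejected pair never becomes open again. Hence, given the first $i$ kept edges,
the next one is uniformly distributed in $O_i$. A \emph{history} is a sequence
$h=(e_1,\ldots,e_\ell)$ of distinct pairs that form a $K_4$-free graph. We use
the notation $M_i,O_i,Q_i,C_i(f)$ for a fixed history too. The probability that
the process begins with $h$ is
\begin{equation} \label{eq:product}
\Pr(h)=\prod_{i=0}^{\ell-1}\frac1{Q_i}.
\end{equation}

Let $d\deq n^{0.21}$. A history of length $m$ is \emph{good} if it has the
following properties.
\begin{itemize}
\item[(A1)] $Q_m\ge n^{1.999}$.
\item[(A2)] For all $0\le i\le m$ and all distinct $f,g\in O_i$, the sizes of
$C_i(f)$ and $C_i(g)$ differ by at most $n^{1/3}$, and
$|C_i(f)\cap C_i(g)|\le n^{1/3}$.
\item[(A3)] In $M_m$, all degrees are at most $4m/n$ and all codegrees are at
most $d$.
\end{itemize}
We call the process good if it begins with a good history.

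\begin{theorem}[Bohman and Keevash~\cite{BK}] \label{thm:BK}
For a suitable constant $\mu>0$, the process is a.a.s.\ good.
\end{theorem}

This is a weak form of Theorem~1.4, Corollary~6.2 and Lemma~8.4 of~\cite{BK},
which are written out for $K_4$ in~\cite[Theorem~2.1]{Wa}. With $t=in^{-8/5}$,
they give that a.a.s., for all $i\le m$ and all distinct $f,g\in O_i$,
\begin{gather*}
Q_i=(1+o(1))e^{-16t^5}n^2/2,\qquad\text{where } e^{-16t^5}\ge n^{-0.0005},\\
|C_i(f)|=40t^4e^{-16t^5}n^{2/5}+O(n^{0.32}),\qquad
|C_i(f)\cap C_i(g)|=O(n^{7/30}),
\end{gather*}
and that $M_m$ has degrees at most $3\mu n^{3/5}(\ln n)^{1/5}$ and codegrees at
most $n^{1/5}\ln n$.

Our other tool is the usual exponential martingale bound (compare~\cite{Fr}).

\begin{lemma} \label{lem:mart}
For $0\le i<m$, let $Y_i\in[0,\beta]$ be determined by the first $i+1$ steps of
the process, and let $y_i$ be its conditional expectation given the first $i$
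steps. If $0<r\le1/\beta$, then with probability at least $1-e^{-r/2}$ we have
$\sum_i Y_i\le(1+r\beta)\sum_i y_i+1/2$.
\end{lemma}
\begin{proof}
Since $e^x\le1+x+x^2$ on $[0,1]$, the conditional expectation of $e^{rY_i}$ is at
most $1+r(1+r\beta)y_i\le e^{r(1+r\beta)y_i}$. So
$\exp\big(r\sum_i(Y_i-(1+r\beta)y_i)\big)$ has expectation at most $1$, and
Markov's inequality applies.
\end{proof}

\section{Main lemma} \label{sec:main}

A \emph{frame} is a pair $(R,T)$, where $R$ is a set of at most $s$ vertices and
$T$ is a set of at least $s^3/7$ triangles in $\binom R2$. A frame is
\emph{sparse} in a graph $G$ if the induced graph $G[R]$ has maximum degree at
most $d$, and at most $nd^3$ members of $T$ have their three vertices joined in
$G$ to a common neighbour. Put
\begin{equation} \label{eq:k}
k\deq\Big\lfloor\frac{s^3m^3}{100n^6}\Big\rfloor
=(1+o(1))\frac{C^2\mu^3}{100}\,s\ln n .
\end{equation}
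Both $s$ and $k$ are $n^{0.6+o(1)}$.

\begin{lemma} \label{lem:main}
Fix a frame $(R,T)$. The probability that the process is good, $(R,T)$ is sparse
in $M_m$, and $M_m[R]$ is triangle-free is at most $2e^{-k}$.
\end{lemma}

Two observations will be used throughout its proof. For a graph $G$ and a pair
$f$, let $L_G(f)$ consist of $f$ and of every pair $g$ such that $f$, $g$ and
four other pairs, all four in $G$, form a $K_4$. The relation $g\in L_G(f)$ is
symmetric, and it is preserved when $G$ grows. In a history of length $m$ we have
$C_i(f)\subseteq L_{M_m}(f)$ for all $i\le m$ and $f\in O_i$. The first
observation is that if $G$ has codegrees at most $D$, where $D\ge2$, then
\begin{equation} \label{eq:links}
|L_G(f)|\le 3D^2 .
\end{equation}
Indeed, let $f=xy$. If $g$ is disjoint from $f$, then both its ends are common
neighbours of $x$ and $y$, which leaves at most $D^2/2$ choices. If $g=xu$ with
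$u\ne y$, then the fourth vertex $v$ is a common neighbour of $x$ and $y$, and
$u$ is a common neighbour of $y$ and $v$. This leaves at most $D^2$ choices, and
the case $g=yu$ is the same.

The second observation is that in a good history, uniformly in $0\le j\le m$,
\begin{equation} \label{eq:telescope}
\sum_{i=j}^{m-1}\frac{Q_i-Q_{i+1}+O(n^{1/3})}{Q_i}=\ln\frac{Q_j}{Q_m}+o(1).
\end{equation}
Indeed, $Q_i-Q_{i+1}=|C_i(e_{i+1})|\le3d^2$ by~\eqref{eq:links}. So the $i$th
term differs from $\ln(Q_i/Q_{i+1})$ by $O(d^4/Q_i^2+n^{1/3}/Q_i)$, which is
$o(1/m)$ by~(A1).

\section{Insertion} \label{sec:insert}

Let $G$ be a $K_4$-free graph. A triangle is \emph{open} in $G$ if its three
edges are in $O(G)$. A sequence $(\tau_1,\ldots,\tau_k)$ of edge-disjoint open
triangles is \emph{insertable} in $G$ if
\begin{itemize}
\item[(I1)] $G\cup\tau_1\cup\dots\cup\tau_k$ is $K_4$-free, and
\item[(I2)] for every $j$ and every $f\in\tau_j$, at most $n^{1/3}$ members of
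$L_G(f)$ lie in the union of the sets $L_G(g)$ over
$g\in\tau_1\cup\dots\cup\tau_{j-1}$.
\end{itemize}

Let $h=(e_1,\ldots,e_m)$ be a good history, and let $F$ be the set of the $3k$
edges of a sequence that is insertable in $M_m$. Given a map
$\sigma:F\to\{0,\ldots,m-1\}$, form $h'$ from $h$ by inserting each $f\in F$
between $e_{\sigma(f)}$ and $e_{\sigma(f)+1}$ (at the start if $\sigma(f)=0$).
Pairs with the same value of $\sigma$ are inserted in lexicographic order.
By~(I1), $h'$ is a history of length $m+3k$. It need not be good. In the next
lemma and its proof, $M_i$, $O_i$, $Q_i$ and $C_i(f)$ refer to $h$.

\begin{lemma} \label{lem:insert}
$\Pr(h')\ge(2Q_m)^{-3k}\Pr(h)$.
\end{lemma}
\begin{proof}
We bound the number of open pairs before each step of $h'$. Just before $f\in F$
is added, the graph contains $M_{\sigma(f)}$, so it has at most $Q_{\sigma(f)}$
open pairs.

Just before $e_{i+1}$ is added, the graph is $M_i\cup F_i$, where
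$F_i\deq\{f\in F:\sigma(f)\le i\}$. Its open pairs lie in
$O_i\setminus\bigcup_{f\in F_i}C_i(f)$. By~(A2), each of these sets $C_i(f)$ has
size at least $|C_i(e_{i+1})|-n^{1/3}=Q_i-Q_{i+1}-n^{1/3}$. List the sets in the
order of their triangles. Each has at most $n^{1/3}$ members in sets of earlier
triangles, by~(I2), and at most $2n^{1/3}$ members in the other sets of its own
triangle, by~(A2). So the number of open pairs is at most
\[
Q_i(1-|F_i|a_i)\le Q_ie^{-|F_i|a_i},\qquad\text{where}\quad
a_i\deq\frac{Q_i-Q_{i+1}-4n^{1/3}}{Q_i}.
\]
It follows from~\eqref{eq:product} that
\[
\frac{\Pr(h')}{\Pr(h)}
\ge\prod_{f\in F}\frac1{Q_{\sigma(f)}}\cdot\prod_{i=0}^{m-1}e^{|F_i|a_i}
=\prod_{f\in F}\bigg(\frac1{Q_{\sigma(f)}}
\exp\sum_{i=\sigma(f)}^{m-1}a_i\bigg).
\]
By~\eqref{eq:telescope}, each of the $3k$ factors on the right is
$(1+o(1))/Q_m$.
\end{proof}

\section{Supporting lemmas} \label{sec:support}

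Throughout this section $(R,T)$ is a fixed frame. We first show that many members
of $T$ stay open. Put
\[
X\deq\tfrac12(Q_m/Q_0)^3|T| .
\]
In a good history $Q_m/Q_0\ge n^{-0.001}$, and so $X\ge n^{1.79}$.

\begin{lemma} \label{lem:open}
The probability that the process is good and fewer than $X$ members of $T$ are
open in $M_m$ is at most $e^{-k}$.
\end{lemma}
\begin{proof}
Let $X_i$ be the number of members of $T$ that are open in $M_i$. Put
$\beta\deq n^{-0.75}$ and $r\deq n^{0.7}$. Let
$Y_i\deq\min\{1-X_{i+1}/X_i,\,\beta\}$, with $Y_i\deq0$ if $X_i=0$, and define
$y_i$ as in Lemma~\ref{lem:mart}. A pair $f\in O_i$ ceases to be open at the next
step exactly when $e_{i+1}\in C_i(f)$. Hence
$y_i\le3\max_f|C_i(f)|/Q_i$. If the process is good, then~(A2)
and~\eqref{eq:telescope} give $\sum_iy_i\le3\ln(Q_0/Q_m)+o(1)$, which is
$O(\ln n)$.

The conclusion of Lemma~\ref{lem:mart} fails with probability at most
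$e^{-r/2}\le e^{-k}$. Suppose that it holds and that the process is good. Then
\[
(1+\beta)\sum_{i<m}Y_i\le3\ln(Q_0/Q_m)+1/2+o(1).
\]
We show by induction that $X_j\ge X$ for all $j\le m$. Suppose that $X_i\ge X$
for all $i<j$. One step removes at most $3d^2$ open pairs, and each pair lies in
at most $s$ members of $T$. So for $i<j$ we have
$1-X_{i+1}/X_i\le3d^2s/n^{1.79}<\beta$, and therefore $X_{i+1}=(1-Y_i)X_i$. As
$1-y\ge e^{-(1+\beta)y}$ on $[0,\beta]$, we get
\[
X_j=|T|\prod_{i<j}(1-Y_i)\ge|T|\,(Q_m/Q_0)^3e^{-1/2-o(1)}\ge X. \qedhere
\]
\end{proof}

The second lemma is deterministic.

\begin{lemma} \label{lem:choose}
Let $G$ be a $K_4$-free graph with codegrees at most $d$, such that $(R,T)$ is
sparse in $G$ and $G[R]$ is triangle-free. Suppose that at least $x\ge n^{1.79}$
members of $T$ are open in $G$. Then there are at least $(x/2)^k$ insertable
sequences $(\tau_1,\ldots,\tau_k)$ of members of $T$ such that the only triangles
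of $G\cup\tau_1\cup\dots\cup\tau_k$ inside $R$ are $\tau_1,\ldots,\tau_k$.
\end{lemma}
\begin{proof}
We choose the triangles one at a time. We maintain the required properties for
the triangles chosen so far, and also that their union $F$ has maximum degree at
most $2d$. It suffices to find $x/2$ choices for the next triangle.

Let $H\deq G\cup F$. Then $H[R]$ has degrees at most $3d$, and $H$ has codegrees
at most $5d$. By~\eqref{eq:links}, every set $L_H(f)$ has size $O(d^2)$, so
$\Lambda\deq\bigcup_{g\in F}L_H(g)$ has size $O(kd^2)$. Call a pair
$f\in\binom R2$ \emph{bad} if at least one of the following holds:
\begin{itemize}
\item[(a)] an end of $f$ has degree more than $d$ in $F$;
\item[(b)] the ends of $f$ have a common neighbour in $H[R]$;
\item[(c)] $f\in\Lambda$;
\item[(d)] $|L_H(f)\cap\Lambda|>n^{1/3}$.
\end{itemize}
The first three conditions hold for $O(ks/d)$, $O(sd^2)$ and $O(kd^2)$ pairs,
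respectively. By symmetry,
$\sum_f|L_H(f)\cap\Lambda|=\sum_{g\in\Lambda}|L_H(g)|=O(kd^4)$, so~(d) holds for
$O(kd^4n^{-1/3})$ pairs. Altogether there are at most $n^{1.11}$ bad pairs.
Discard the members of $T$ that contain a bad pair, and those whose vertices have
a common neighbour in $G$. We lose at most $n^{1.11}s+nd^3=o(x)$ triangles, so at
least $x/2$ open ones remain. We check that any such triangle $\tau$ can be chosen
next.

Excluding~(a) preserves the degree bound on $F$. Excluding~(c) makes $\tau$
edge-disjoint from $F$, as $F\subseteq\Lambda$. Excluding~(d) gives~(I2). A new
triangle in $R$ other than $\tau$ would have exactly one edge in $\tau$, and that
edge would satisfy~(b).

Finally, a $K_4$ in $H\cup\tau$ would contain either all of $\tau$ or exactly one
edge $f$ of $\tau$. In the first case its fourth vertex lies outside $R$, since no
edge of $\tau$ satisfies~(b). That vertex is then joined to the vertices of $\tau$
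by edges of $G$, so $\tau$ was discarded. In the second case the $K_4$ contains
some $g\in F$, because $f$ is open in $G$. Then $f\in L_H(g)\subseteq\Lambda$,
and again $\tau$ was discarded.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}} \label{sec:proof}

Let $\HH$ be the set of good histories for which $(R,T)$ is sparse in $M_m$, the
graph $M_m[R]$ is triangle-free, and at least $X$ members of $T$ are open in
$M_m$. By Lemma~\ref{lem:open}, it remains to show that
$\sum_{h\in\HH}\Pr(h)\le e^{-k}$.

For each $h\in\HH$, Lemma~\ref{lem:choose} with $G=M_m$ and $x=X$ provides at
least $(X/2)^k/k!\ge(X/(2k))^k$ different sets of $k$ triangles. For each such
set, with union $F$, there are $m^{3k}$ maps $\sigma$, and each of them yields a
history $h'$ as in Section~\ref{sec:insert}.

The history $h'$ determines all these choices. The chosen triangles are precisely
the triangles that $h'$ has inside $R$. Deleting their edges from $h'$ gives $h$,
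and the positions of those edges give $\sigma$. So all the histories $h'$, over
all $h\in\HH$, are distinct. They have the same length, so their probabilities
sum to at most $1$. By Lemma~\ref{lem:insert},
\[
1\ge\sum_{h\in\HH}\Pr(h)\bigg(\frac{X}{2k}\cdot\frac{m^3}{8Q_m^3}\bigg)^k
=\bigg(\frac{|T|\,m^3}{32\,k\,Q_0^3}\bigg)^k\sum_{h\in\HH}\Pr(h).
\]
Since $|T|\ge s^3/7$ and $Q_0\le n^2/2$, the last bracket is at least
$s^3m^3/(28kn^6)\ge100/28>e$. \qed

\section{Proof of Theorem~\ref{thm:main2}} \label{sec:final}

We find a sparse frame inside every set of $s$ vertices, and take a union bound
over the frames that can arise. Put $u\deq\lfloor n^{0.395}\rfloor$.

\begin{lemma} \label{lem:density}
A.a.s., for all $S,U\subseteq[n]$ with $|S|=s$ and $|U|=u$, fewer than $1000s$
edges of $M_m$ have one end in $U$ and the other in $S$.
\end{lemma}
\begin{proof}
The probability that the process is good and $M_m$ contains $\ell$ given pairs is
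at most $(mn^{-1.999})^\ell$. Indeed, there are at most $m^\ell$ ways to specify
the steps at which the pairs are added. At each such step, provided that at least
$n^{1.999}$ pairs are open, the specified pair is chosen with conditional
probability at most $n^{-1.999}$. So the probability that the process is good and
the assertion fails is at most
\[
n^{s+u}\binom{us}{1000s}(mn^{-1.999})^{1000s}
\le n^{2s}(umn^{-1.999})^{1000s}=n^{(2-4+o(1))s}=o(1).
\]
Now apply Theorem~\ref{thm:BK}.
\end{proof}

Suppose that the process is good and that the conclusion of
Lemma~\ref{lem:density} holds. Let $S$ be any set of $s$ vertices, and write
$d_S(w)$ for the number of neighbours of $w$ in $S$ in the graph $M_m$. Let $U$
consist of $u$ vertices with the largest values of $d_S$. Then
$\sum_{w\in U}d_S(w)\le2000s$, and hence $d_S(w)\le2000s/u\le d$ for every
$w\notin U$.

Let $R\deq S\setminus U$, and let $T$ be the set of triangles in $\binom R2$ whose
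vertices have no common neighbour in $U$. By~(A3), every degree in $M_m$ is at
most $4\mu s/C$. So, as $C$ is large,
\[
|T|\ge\binom{s-u}3-\sum_{w\in U}\binom{d_S(w)}3
\ge\binom{s-u}3-\frac{2000s}{6}\Big(\frac{4\mu s}{C}\Big)^2\ge\frac{s^3}7 .
\]
Thus $(R,T)$ is a frame. It is sparse in $M_m$, because every vertex outside $U$
has at most $d$ neighbours in $R$.

This frame is determined by $S$, by $U$, and by the set of fewer than $1000s$
edges between them. It therefore belongs to a list of at most
$n^{s+u}\cdot n^{2000s}\le n^{2002s}$ frames that does not depend on the outcome
of the process. If $S$ is triangle-free in $M_m$, then so is $R$, and the event of
Lemma~\ref{lem:main} occurs for a frame on this list. Hence the probability that
$M_m$ has a triangle-free set of $s$ vertices is at most
\[
o(1)+n^{2002s}\cdot2e^{-k}.
\]
By~\eqref{eq:k}, this tends to $0$ once $C^2\mu^3/100>2002$. \qed

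\end{document}
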